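# Stability of exponential ergodicity and coupling from the past without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation-invariant, finite-range particle systems on $\mathbb Z^d$ with positive rates. In every dimension, an exponentially ergodic system that is reversible, or has a Markov stationary measure, can be coupled from the past with exponential tails, and so can all its small perturbations. For arbitrary positive-rate systems, such a coupling exists exactly when a change of one initial spin is forgotten in total variation faster than $t^{-d}$, and this condition is open. As an application, every positive-rate dynamics preserving the Ising measure, anywhere in the uniqueness region except the critical point, is exponentially ergodic and stable.

## 1. Introduction

### Setting

Let $S$ be finite. Write $B_n(x)$ for the sup-norm ball in $\mathbb Z^d$, $B_n=B_n(0)$, and $A^{+n}=A+B_n$. Total variation distance is $\|\cdot\|\in[0,1]$, and $\|\cdot\|_A$ refers to marginals on $A$.

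A *system* consists of a range $\rho\ge1$ and rates $c(p,p')\ge0$ for distinct $p,p'\in S^{B_\rho}$. Each occurrence of the pattern $p$ is replaced by $p'$ at rate $c(p,p')$. The semigroup is $P_t$.

The system *has resets* if there is a symbol $\diamond$ such that $c(p,p')>0$ whenever $p'$ is obtained from $p$ by changing the central symbol to $\diamond$. It has *positive rates* if this holds for every symbol. We write $\sigma^A$ for the configuration $\sigma$ with all sites of $A$ set to $\diamond$.

Put
$$m(t,n)=\sup_{\eta,\eta'}\|\delta_\eta P_t-\delta_{\eta'}P_t\|_{B_n}.$$
The system is *exponentially ergodic* if $m(t,n)\le Cn^Ke^{-\gamma t}$ for some positive constants and all $n\ge1$, $t\ge0$. It *mixes rapidly* if $m(\log^K n,n)\le1/2$ for some $K$ and all large $n$, which is a weaker requirement. Neither notion involves boundary conditions.

The system *admits exponential coupling from the past (CFTP)* if there are $\tau>0$, an i.i.d. field $\xi=(\xi_x)_{x\in\mathbb Z^d}$, a measurable translation-equivariant map $F(\eta,\xi)$, and a radius $\varrho(\xi)$ with an exponential tail, such that:

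1. $F(\eta,\xi)$ has law $\delta_\eta P_\tau$ for every $\eta$.
2. The event $\{\varrho\le r\}$ is determined by $\xi|_{B_r}$, and on it $F(\eta,\xi)(0)$ is determined by $(\eta,\xi)|_{B_r}$.
3. For independent copies $\xi^1,\xi^2,\dots$ and $F_k=F(\cdot,\xi^1)\circ\dots\circ F(\cdot,\xi^k)$, the map $\eta\mapsto F_k(\eta)(0)$ is constant with probability at least $1-Ce^{-\gamma k}$.

### Previous results

Bérard and Piau [4] showed that a sufficiently integrable CFTP time survives small perturbations of a positive-rate system. Their theorem assumes that a coalescing coupling is already available. The underlying question is whether fast convergence in law gives both such a coupling and stability. The best previous answers were these.

- **Attractive systems.** Van den Berg and Steif [5] obtained CFTP. Holley [8] proved stability under attractive perturbations, and Crawford and De Roeck [6] under general ones. The latter note that their method says nothing about non-attractive reversible dynamics, even for the Ising model.
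- **One dimension.** Bérard [2] proved CFTP and stability for all exponentially ergodic positive-rate probabilistic cellular automata on $\mathbb Z$. He also showed that the basic couplings can all fail [3].
- **Stronger hypotheses.** There are results under high noise [7], constructive sufficient criteria [10], and finitary codings with exponential tails under strong spatial mixing [15].

Marcovici and Taati [12] proved exponential ergodicity for positive-rate systems with a stationary product measure. For quantum Markov semigroups, rapid mixing is not stable in general [14].

### New results

**Theorem A.** *Suppose that a system on $\mathbb Z^d$ has resets, mixes rapidly, and satisfies one of the following:*

1. *it is reversible;*
2. *its stationary measure is a Markov field of finite range;*
3. *$d=1$ and it has positive rates.*

*Then there is $\varepsilon>0$ such that every system whose rates are within $\varepsilon$ of $c$ admits exponential CFTP and is exponentially ergodic.*

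The range may be enlarged before perturbing, and the perturbed system need not be reversible or have a Markov stationary measure. Cases 1 and 2 are the main result. Case 3 is a continuous-time counterpart of [2].

Theorem A follows from a characterization valid for all systems with resets. Define
$$a(t)=\sup\{\|\delta_\eta P_t-\delta_{\eta'}P_t\| : \eta=\eta'\text{ off the origin}\}.$$
For a stationary measure $\mu$, consider the following return condition.

**(R)** There is $K\ge2$ such that for all large $r$, with $s=\lceil\log^K r\rceil$,
$$\mu^AP_s(E)\le e^s\mu(E)+r^{-3d}\qquad\text{for all }A\subset B_r\text{ and all events }E.$$
Here $\mu^A$ is the law of $\sigma^A$ when $\sigma\sim\mu$.

**Theorem B.** *For a system with resets, the following are equivalent:*

- (a) *it admits exponential CFTP;*
- (b) *$a(t)$ decays exponentially;*
- (c) *$\liminf_{t\to\infty}t^da(t)=0$;*
- (d) *it mixes rapidly and satisfies* (R).

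*These conditions define an open set of rates. They imply exponential ergodicity and mixing time $O(\log n)$ on the torus of side $n$. They also imply that $\mu$ is a finitary factor of an i.i.d. field, with an exponential tail for the coding radius.*

**Theorem C.** *Let $\mu$ be a Gibbs measure for a translation-invariant, finite-range, real-valued potential, and suppose that its heat-bath dynamics mixes rapidly. Then every positive-rate system preserving $\mu$ mixes rapidly, so Theorem A applies to it.*

**Corollary.** *Let $\mu$ be the nearest-neighbour ferromagnetic Ising measure on $\mathbb Z^d$, with nonzero field or with $\beta<\beta_c$. Every positive-rate system preserving $\mu$, and every sufficiently small perturbation of such a system, is exponentially ergodic and admits exponential CFTP.*

*Proof.* Weak spatial mixing holds for these parameters (see [6]). By [13], the heat-bath expectation of a spin then converges exponentially fast, uniformly in the initial state. The monotone coupling turns this into exponential ergodicity, and Theorem C applies. ∎

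The main idea is to measure the influence of a spin on an observer who sees the final configuration and all the randomness outside a box. Mixing limits what this observer learns about the early history of the box to surface order. Resets create independent disturbances at volume order, so a typical disturbance is undetectable.

## 2. Preliminaries

Positive constants $C,\gamma$ depend only on the systems under discussion and may change from line to line.

### Graphical construction

The *noise* $\omega$ is a Poisson process of intensity $M$ on $\mathbb Z^d\times(0,\infty)\times[0,1]$. At a point $(x,t,u)$, the pattern $p$ on its *box* $B_\rho(x)$ is replaced by $\phi(p,u)$. Here $\phi(p,\cdot)$ equals $p'\ne p$ on a set of measure $c(p,p')/M$, and equals $p$ otherwise. We take $M$ so large that the last set has positive measure. If there are resets, we arrange for some $\kappa>0$ that marks $u\le\kappa/M$ put $\diamond$ at $x$ and do nothing else.

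Let $\Phi_t(\eta,\omega)$ be the state at time $t$, and let $\omega_A$ consist of the points located in $A$, up to the time under consideration.

A *chain* is a sequence of points with increasing times in which consecutive boxes intersect. Its *trace* is the union of its boxes. A site $y$ is *$R$-calm* in a time interval if every chain in that interval whose trace contains $y$ has its trace inside $B_{R/2}(y)$.

The expected number of $k$-point chains in $(0,t]$ whose first or last box contains $y$ is at most $2(M|B_{2\rho}|t)^k/k!$. Take $k=\lceil R/4\rho\rceil$. This gives an integer $v=v(d,\rho,M)\ge4\rho$ such that
$$\mathbb P(y\text{ is not }R\text{-calm in }(0,t])\le e^{-R/v}\qquad(R\ge vt,\ t\ge1).\tag{1}$$

Since influence travels only along chains, the following hold for $R\ge v$.

- **(L1)** Whether $y$ is $R$-calm depends only on $\omega_{B_R(y)}$. If it is, then $\Phi_t(\eta,\omega)(y)$ is determined by $\eta$ and $\omega$ in $B_R(y)$.
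- **(L2)** If every site of $A$ is $R$-calm, then changing $\eta$ on $A$ and deleting points located in $A$ changes $\Phi_t$ only in $A^{+R}$.

In particular, suppose $f\ge0$ depends only on $B_r$, $R\ge v\max(t,1)$, and $\eta=\eta'$ on $B_{r+R}$. Then
$$|P_tf(\eta)-P_tf(\eta')|\le\|f\|_\infty|B_r|e^{-R/v}.\tag{2}$$

**Lemma 1.** *A rapidly mixing system has a unique stationary measure $\mu$, which is translation invariant. There is $K\ge2$ such that $t_n=\lceil\log^K n\rceil$ satisfies $m(t_n,n)=O(n^{-j})$ for every $j$.*

*Proof.* For an event $E$ on $B_n$, the function $P_t1_E$ has oscillation at most $m(t,n)$. By (2), for $1\le t\le n/v$,
$$m(s+t,n)\le m(t,n)\,m(s,2n)+2|B_n|e^{-n/v}.$$
Choose a polylogarithmic $s$ with $m(s,2n)\le1/2$ and iterate $\lceil\log^2n\rceil$ times. Uniqueness follows, and it implies translation invariance. ∎

**Lemma 2.** *Suppose the system admits exponential CFTP. Then $F_k(\eta)$ depends only on $\eta|_{D_k}$, for a random set $D_k$ satisfying $\mathbb P(x\in D_k)\le Ce^{-\gamma k}$ for all $x$. The stationary measure is a finitary factor of an i.i.d. field with exponential tails.*

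*Proof.* Let $\varrho^k_z$ be the radius at $z$ for $\xi^k$. Set $Y_0(y)=\{y\}$ and $Y_k(y)=\bigcup_{z\in Y_{k-1}(y)}B_{\varrho^k_z}(z)$. For small $\lambda>0$, the number $\Theta=\mathbb E\sum_{x\in B_\varrho}e^{\lambda|x|}$ is finite, and independence gives
$$\mathbb E\sum_{x\in Y_k(y)}e^{\lambda|x-y|}\le\Theta^k.$$
Let $D_k$ be the union of the sets $Y_k(y)$ over those $y$ for which $F_k(\cdot)(y)$ is not constant. Then
$$\mathbb P(x\in D_k)\le\sum_y\min\big(Ce^{-\gamma k},\Theta^ke^{-\lambda|x-y|}\big),$$
which decays exponentially in $k$.

Now take $k=\lfloor\varepsilon r\rfloor$ with $\varepsilon$ small. Outside an event of probability $Ce^{-\gamma r}$, we have $Y_k(0)\subset B_r$ and $F_k(\cdot)(0)$ is constant. This event and the constant are determined by the variables $(\xi^j_x)_{j\ge1}$ with $x\in B_r$. So $\lim_kF_k$ is the required factor. ∎

## 3. A finite-size criterion

Let $G_t^\Lambda(\eta)$ be the law of the *observation* $(\Phi_t(\eta,\omega),\omega_{\Lambda^c})$. Set
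$$\Delta^\Lambda_t(\eta,\eta')=\|G^\Lambda_t(\eta)-G^\Lambda_t(\eta')\|,\qquad a(t,L)=\sup_{\eta=\eta'\text{ off }0}\Delta_t^{B_L}(\eta,\eta').$$
Thus $a(t)=a(t,\infty)$. The pseudometric $\Delta_t^\Lambda$ is nonincreasing in $t$ and in $\Lambda$. By convexity and the triangle inequality,
$$\Delta^\Lambda_{s+t}(\eta,\eta')\le\mathbb E\,\Delta^\Lambda_t\big(\Phi_s(\eta,\omega),\Phi_s(\eta',\omega)\big),\tag{3}$$
$$\Delta^\Lambda_t(\eta,\eta')\le|A|\,a(t,L)\quad\text{if }\eta=\eta'\text{ off }A\text{ and }A^{+L}\subset\Lambda.\tag{4}$$

**Lemma 3.** *Let $t\ge1$, $R\ge vt$ and $L<\infty$. Let $\tilde G(\eta)$ be the law of*
$$\big(\Phi_t(\eta,\omega_{B_{L+2R}})|_{B_{L+R}},\ \omega_{B_L^c}\big).$$
*It depends only on $\eta|_{B_{L+3R}}$. If $\eta=\eta'$ off $B_L$, then*
$$\Big|\Delta^{B_L}_t(\eta,\eta')-\|\tilde G(\eta)-\tilde G(\eta')\|\Big|\le2|B_{L+R}|e^{-R/v}.$$

*Proof.* Suppose all sites of $B_{L+R}$ are $R$-calm. Then $\Phi_t(\eta,\omega)$ equals the first displayed component on $B_{L+R}$, and equals $\Phi_t(\eta,\omega_{B_L^c})$ elsewhere. Outside $B_{L+R}$, the same is true with $\eta|_{B_L}$ replaced by a fixed pattern, by (L2). That exterior part is then a function of $\omega_{B_L^c}$ common to $\eta$ and $\eta'$. So for both configurations, $G_t^{B_L}$ is within $|B_{L+R}|e^{-R/v}$ of the image of $\tilde G$ under one injective map. ∎

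The next iteration follows the pattern of Holley's argument for attractive systems [8].

**Lemma 4.** *There are $T_0,\varepsilon_0>0$, depending only on $d$ and $v$, with the following property. Suppose that*
$$a(T,L)<\varepsilon_0T^{-d}\quad\text{for some integer }T\ge T_0\text{ and some }vT\le L\le\infty.\tag{5}$$
*Then $a(t,tL/T)\le e^{-t/(2T)}$ for all $t\ge T$.*

*Proof.* We first show, for integers $t\ge1$ and $L\ge vt$, that
$$a(2t,2L)\le(3vt)^da(t,L)^2+e^{-t}.\tag{6}$$
Let $\eta=\eta'$ off $0$, and let $\alpha,\alpha'$ be their observation laws $G^{B_L}_t$. Let $\pi$ be the projection that discards the spins in $B_{vt}$. By (1) and (L2), $\|\pi\alpha-\pi\alpha'\|\le e^{-t}$.

Couple the common part $\alpha\wedge\alpha'$ identically, and couple the remainders so that their projections are maximally coupled. The observations then differ with probability at most $a(t,L)$, and their projections with probability at most $e^{-t}$. When the observations differ but their projections agree, (4) bounds the distance after a further time $t$ by $|B_{vt}|a(t,L)$. This proves (6).

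Put $T_k=2^kT$ and $b_k=2(6vT_k)^da(T_k,2^kL)$. For $T_0$ large, (6) gives
$$b_{k+1}\le\tfrac12b_k^2+\tfrac12e^{-2^{k+1}}.$$
Choose $\varepsilon_0$ so that $b_0\le e^{-1}$. Then $b_k\le e^{-2^k}$ by induction, and monotonicity finishes the proof. ∎

Say that **(F)** holds if (5) holds with $L$ finite.

**Lemma 5.** *If (F) holds, it holds for all nearby rates, for a suitable choice of $\phi$. Also, (F) implies mixing time $O(\log n)$ on tori.*

*Proof.* Choose $R$ so that the error in Lemma 3 is much smaller than the slack in (5). For nearby rates $c'$, keep $M$ and alter $\phi$ on a set of marks of measure $O(\|c-c'\|_\infty)$. The definition of $\tilde G$ applies $\phi$ only at points in $B_{L+2R}\times(0,T]$. Hence $\tilde G(\eta)$ changes by $O(\|c-c'\|_\infty)$, uniformly in $\eta$, and (5) persists.

For the second claim, Lemma 4 gives an integer $w\ge v$ with
$$a(t,wt)\le Ce^{-\gamma t}.\tag{7}$$
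Lemma 3 with $L=R=wt$ also holds on a torus of side $n>10wt$, with the same $\tilde G$ on the relevant box. So changing one initial spin changes the time-$t$ law on the torus by at most $Ce^{-\gamma t}$. Change the $n^d$ spins one at a time and take $t=C\log n$. ∎

## 4. Mixing implies the criterion

Assume that the system has resets. Fix positive integers $b,t,n$. Let $E_x$ be the event that, during $(0,1]$, the noise in $B_{b+\rho}(x)$ consists of exactly one reset at each site of $B_b(x)$ and nothing else. Then $\mathbb P(E_x)\ge e^{-Cb^d}$.

Let $\psi_x(\sigma)$ be the distance between $G^{B_{2n}(x)}_{t+1}(\sigma)$ and the law of the same observation conditioned on $E_x$. On $E_x$, the state at time $1$ does not depend on $\sigma|_{B_b(x)}$. Therefore
$$\Delta^{B_{2n}(x)}_{t+1}(\sigma,\sigma')\le\psi_x(\sigma)+\psi_x(\sigma')\quad\text{if }\sigma=\sigma'\text{ off }B_b(x).\tag{8}$$

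Comparing volume and surface terms of entropy is a classical device; see for example [11]. Here we apply it to the observer's information.

**Lemma 6.** *If $\mu$ is translation invariant, $R\ge v(t+1)$ and $n\ge R+b+\rho$, then*
$$\mu(\psi_0)^2\le e^{Cb^d}\big(R/n+m(t,n)+n^de^{-R/v}\big).$$

*Proof.* Fix $\sigma$. Choose $N\ge\gamma(n/b)^d$ disjoint balls $B_{b+\rho}(x_i)\subset B_n$. Let $J=(J_i)$ be the indicators of the independent events $E_{x_i}$. Put $Y=\Phi_{t+1}(\sigma,\omega)$ and $O=(Y,\omega_{B_n^c})$.

The observation defining $\psi_{x_i}$ is a function of $O$. Pinsker's inequality and the independence of the $J_i$ give, for the mutual information $I$,
$$2\,\mathbb P(E_0)\sum_i\psi_{x_i}(\sigma)^2\le\sum_iI(J_i;O)\le I(J;O).\tag{9}$$

Let $O^-$ be $O$ with the spins in $B_{n+R}\setminus B_{n-R}$ removed. Then
$$I(J;O)\le I(J;O^-)+CRn^{d-1}.$$
If all sites of $B_n$ are $R$-calm, then $Y$ equals $\Phi_{t+1}(\sigma,\omega_{B_n})$ on $B_{n-R}$, and equals $\Phi_{t+1}(\sigma,\omega_{B_n^c})$ off $B_{n+R}$. The pair $(J,\omega_{B_n})$ is independent of $\omega_{B_n^c}$. By the Markov property at time $1$, the conditional law of $Y|_{B_{n-R}}$ given $J$ is within $m(t,n)$ of a fixed law.

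On an enlarged probability space there is therefore a variable $O'$, independent of $J$, with
$$\mathbb P(O'\ne O^-)\le\delta:=m(t,n)+Cn^de^{-R/v}.$$
Let $X=1_{\{O'\ne O^-\}}$. Since $J$ takes at most $2^N$ values,
$$I(J;O^-)\le I(J;X\mid O')+I(J;O^-\mid O',X)\le(1+\delta N)\log2.$$
Insert these bounds in (9), divide by $N$, and integrate over $\sigma\sim\mu$. ∎

**Proposition 7.** *Resets, rapid mixing and (R) together imply (F).*

*Proof.* Let $L$ be large. Take $t=t_{4L}$ from Lemma 1, $r=vt$, $s$ as in (R), $b=vs$ and $n=\lfloor L/4\rfloor$. Thus $r=(\log L)^{O(1)}$ and $b=(\log\log L)^{O(1)}$. Lemma 6 with $R=\lceil\sqrt L\rceil$ gives
$$e^s\mu(\psi_0)\le L^{-1/4+o(1)}\le r^{-3d}.\tag{10}$$

*Erasing a block in a typical configuration.* Define
$$\Psi(\sigma)=\Delta^{B_L}_{s+t+1}(\sigma,\sigma^{B_r}).$$
Enumerate $B_r$ as $x_1,x_2,\dots$ and put $A_j=\{x_1,\dots,x_j\}$. Run $\sigma^{A_{j-1}}$ and $\sigma^{A_j}$ for time $s$ with the same noise. With probability at least $1-e^{-s}$, the results agree off $B_b(x_j)$. Also $B_{2n}(x_j)\subset B_L$. By (3) and (8),
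$$\int\Delta^{B_L}_{s+t+1}(\sigma^{A_{j-1}},\sigma^{A_j})\,d\mu\le e^{-s}+\mu^{A_{j-1}}P_s(\psi_{x_j})+\mu^{A_j}P_s(\psi_{x_j}).$$
Condition (R) extends from events to $[0,1]$-valued functions. By (10), the right side is therefore $O(r^{-3d})$. Summing over $j$ gives $\mu(\Psi)=O(r^{-2d})$.

*Arbitrary configurations.* By Lemma 3 with $R=L$, the function $\Psi$ is within $Ce^{-\gamma L}$ of a $[0,1]$-valued function of $\sigma|_{B_{4L}}$. Hence, for every $\eta$,
$$P_t\Psi(\eta)\le\mu(\Psi)+m(t,4L)+Ce^{-\gamma L}=O(r^{-2d}).$$
If $\eta=\eta'$ off $0$, their evolutions under the same noise agree off $B_r$ at time $t$, with probability at least $1-e^{-t}$. Erasing $B_r$ then makes them equal. With $T=2t+s+1\le3t$, inequality (3) gives
$$a(T,L)\le e^{-t}+2\sup_\eta P_t\Psi(\eta)=O(T^{-2d}).$$
This implies (5) for large $L$. ∎

## 5. The criterion implies coupling from the past

Estimate (7) concerns pairs of initial states. A block of side $t$ has exponentially many patterns in $t^d$, so a union bound cannot couple them all. We use two time steps instead, as in the comparison of separation and total variation mixing times [1].

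Write $|\alpha\wedge\beta|$ for the mass of the largest common minorant of two measures.

**Lemma 8.** *Let $\nu,\lambda$ be probability measures, $\Pi$ a substochastic kernel, and $(\nu_p)$ a family of measures. Suppose that $|\nu_p\wedge\nu|\ge1-\delta$ for all $p$, and that $|(\nu\otimes\Pi)\wedge(\nu\otimes\lambda)|\ge1-\delta$. Then the measures $\nu_p\Pi$ have a common minorant of mass at least $1-2\delta$.*

*Proof.* Write $\nu_p\ge f_p\nu$ and $\nu\otimes\Pi\ge g\,(\nu\otimes\lambda)$, where $f_p$ and $g$ take values in $[0,1]$ and have integrals at least $1-\delta$. Since $f_pg\ge g-(1-f_p)$,
$$\nu_p\Pi(dy)\ge\Big(\int g(z,y)\,\nu(dz)-\delta\Big)_+\lambda(dy).\qquad∎$$

Assume (7). Let $t$ be a large integer and set
$$R=wt,\qquad h=(4d+24)R,\qquad n=(d+1)h,\qquad\ell=2(n+10R)+1.$$
The *tile* $\hat Q=B_{n+10R}$ has side $\ell$, *inner box* $Q=B_{n+5R}$ and *core* $B_n$. In this section, *calm* means $R$-calm, and *small* means at most $Ce^{-\gamma t}$. The two *halves* are the intervals $(0,t]$ and $(t,2t]$. Patterns on $\hat Q$ are extended by a fixed symbol.

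**Lemma 9.** *There is a coupling $(\omega^p)_{p\in S^{\hat Q}}$ of Poisson noises on $\hat Q\times(0,2t]$, all equal on $\hat Q\setminus Q$, with the following property. For each pattern $q$ on $\hat Q\setminus B_n$ there is an event $\mathcal S_q$, with complement of small probability, on which:*

1. *for every $p$ extending $q$, all sites of $B_{n+8R}$ are calm for $\omega^p$ in both halves;*
2. *$\Phi_{2t}(p,\omega^p)|_{B_{n+7R}}$ is the same for all $p$ extending $q$.*

*Proof.* Fix $q$ and one extension $p_0$. For a noise $\omega$ on $\mathbb Z^d$, let $\mathcal C$ be the calmness event in item 1, and let
$$O_p=\big(\Phi_{2t}(p,\omega)|_{B_{n+7R}},\ \omega_{\hat Q\setminus Q}\big).$$
By (L1), $\omega_{\hat Q}$ determines $\mathcal C$, and it determines $O_p$ on $\mathcal C$. We claim that the measures $\mathbb P(\mathcal C,\,O_p\in\cdot)$ have a common minorant with small missing mass.

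*First half.* Let $\mathcal C_1$ be the event that all sites of $B_{n+2R}$ are calm in the first half. Using first-half noise only, put
$$Z_p=\big(\Phi_t(p,\omega_{B_{n+3R}})|_{B_{n+2R}},\ \omega_{B_{n+3R}\setminus B_{n+R}}\big).$$
Let $\nu_p=\mathbb P(\mathcal C_1,\,Z_p\in\cdot)$, and let $\nu$ be the law of $Z_{p_0}$. By (1), (4), (7) and Lemma 3 with $L=n+R$, the quantity $1-|\nu_p\wedge\nu|$ is small.

*Second half.* Let $\zeta$ consist of the first-half noise outside $B_{n+3R}$ and all the second-half noise. It is independent of $(Z_p,\mathcal C_1)$.

On $\mathcal C_1$, the state at time $t$ is $f(Z_p,\zeta)$. Here $f$ takes the first component of $Z_p$ on $B_{n+2R}$ and $\Phi_t(p_0,\omega_{B_{n+R}^c})$ elsewhere. So on $\mathcal C_1$ we have $O_p=g(f(Z_p,\zeta),\zeta)$, where $g$ runs the second half and records the observation. By (L1), $\mathcal C=\mathcal C_1\cap\{(Z_p,\zeta)\in\mathcal C_2\}$ for some set $\mathcal C_2$. None of $f,g,\mathcal C_2$ depends on $p$. Therefore
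$$\mathbb P(\mathcal C,\,O_p\in\cdot)=\nu_p\Pi,\qquad\Pi(z,\cdot)=\mathbb P\big((z,\zeta)\in\mathcal C_2,\ g(f(z,\zeta),\zeta)\in\cdot\big).$$

Let $X=\Phi_t(p_0,\omega_{B_{n+3R}^c})$, and let $\lambda$ be the law of $g(X,\zeta)$. Then $(Z_{p_0},g(X,\zeta))$ has law $\nu\otimes\lambda$.

If all sites of $B_{n+3R}$ are calm in the first half, then $X$ and $f(Z_{p_0},\zeta)$ agree off $B_{n+4R}$. Given such first-half noise, (4) with $\Lambda=Q$ shows that the conditional laws of their images under $g$ differ by at most $|B_{n+4R}|a(t,R)$. The restriction to $\mathcal C_2$ removes only small mass. Hence $1-|(\nu\otimes\Pi)\wedge(\nu\otimes\lambda)|$ is small, and Lemma 8 proves the claim.

*The coupling.* For each $p$, split the law of $\omega_{\hat Q}$ into two parts. The first is carried by $\mathcal C$, and its image under $O_p$ is the common minorant. Couple the first parts so that the $O_p$ agree; this defines $\mathcal S_q$. The second parts all have the same marginal on $\hat Q\setminus Q$, so couple them to agree there. Finally, make the couplings for different $q$ conditionally independent given a common $\omega_{\hat Q\setminus Q}$. ∎

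**Proposition 10.** *(F) implies exponential CFTP.*

*Proof.* We build $F$ from $d+1$ stages of duration $2t$, so that $\tau=2(d+1)t$.

*Geometry.* For $0\le k\le d$, let grid $k$ consist of the translates of $\hat Q$ by $kh(1,\dots,1)+\ell\mathbb Z^d$. Let $W_k$ be the complement of the union of their cores. Define
$$U_0=\mathbb Z^d,\qquad V_k=U_k\cap W_k,\qquad U_{k+1}=V_k^{+2R}.$$
A point of $U_{d+1}$ lies in $W_k^{+2(d+1)R}$ for every $k$. It must then have a coordinate in each of $d+1$ disjoint intervals of $h$ residues modulo $\ell$. This is impossible, so $U_{d+1}=\emptyset$.

To obtain translation equivariance, give the sites i.i.d. uniform labels. The *anchor* of $x$ is the site with the largest label in $B_N(x)$. A translate of $\hat Q$ is *active at stage $k$* if all its sites have the same anchor $z$ and it belongs to grid $k$ shifted by $z$. Active tiles of one stage are disjoint. The anchor is constant on $B_j$ with probability at least $|B_{N-j}|/|B_{N+j}|$. Choose $N$ so that this is at least $1-e^{-t}$ for $j=(d+2)\ell$.

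*The map.* Besides its label, $\xi_x$ contains, independently for each stage, a Poisson noise at $x$ and a copy of the coupling of Lemma 9 centred at $x$.

Suppose stage $k$ starts from $\eta$. In an active tile with anchor $z$, let $p$ be the pattern of $\eta$ with the sites of $V_k+z$ replaced by a fixed symbol, and use the noise $\omega^p$. Outside active tiles, use the ordinary noise. Run $\eta$ itself with the resulting noise.

For each fixed $\eta$, and given the labels, this noise is Poisson. So the composition $F$ of the stages has law $\delta_\eta P_\tau$.

*Locality.* Call a point *common* if it lies outside the inner boxes of active tiles. Common points do not depend on $\eta$, and they form a subset of a Poisson noise.

In a given stage, let $K_y$ be the greatest length of a sequence of common points with decreasing times, starting within distance $\ell$ of $y$ and taking steps of length at most $\ell$. Then
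$$\mathbb P(K_y\ge j)\le(2tM|B_\ell|)^j/j!.$$
Between common points, a chain stays in a single inner box. So the output at $y$ depends only on the input within distance $r_y=(K_y+3)\ell$. This includes the input needed to select the noises $\omega^p$.

Let $r^*$ be the least $r$ such that $r_y\le r$ for all $y\in B_{dr}$ in all stages. Then $F(\eta,\xi)(0)$ depends on $\eta$ only in $B_{(d+1)r^*}$. Uniformly in $N$,
$$\mathbb P(r^*>r)\le Cr^de^{-r/\ell}\qquad(r\ge Ct^{d+2}).\tag{11}$$
The radius $\varrho=(d+1)r^*+N+\ell$ satisfies condition 2 in the definition of CFTP.

*Coalescence.* Fix a reference initial state. Let $\mathcal G$ be the event that:

- the anchor is constant on $B_{(d+2)\ell}$;
- in both halves of every stage, all sites of $B_{(d+1)\ell}$ are calm for the common points;
- in every stage and every active tile meeting $B_{(d+1)\ell}$, the event $\mathcal S_q$ occurs for the pattern $q$ selected by the reference trajectory.

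That pattern is independent of the coupling used in the current stage. So $\mathbb P(\mathcal G^c)$ is small.

Work on $\mathcal G$, and shift $U_k,V_k,W_k$ by the common anchor. We show by induction that after $k$ stages all trajectories agree on $B_{(d+1-k)\ell}\setminus U_k$. This is vacuous for $k=0$.

Let $y\in B_{(d-k)\ell}\setminus U_{k+1}$, so that $B_{2R}(y)$ misses $V_k$. There are two cases.

- *$B_{2R}(y)$ meets no inner box.* Then it lies in $W_k$, so it misses $U_k$. All trajectories have the same input and the same noise there. By (L1), applied to both halves, they have the same output at $y$.
- *$B_{2R}(y)$ meets an inner box.* Then it lies in the corresponding tile. By the induction hypothesis, all trajectories select the same $q$ in this tile. Each input agrees with its selected pattern $p$ on $B_{2R}(y)$. By (L1) and Lemma 9, the output at $y$ is $\Phi_{2t}(p,\omega^p)(y)$, and this does not depend on $p$.

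Since $U_{d+1}=\emptyset$, the map $F(\cdot,\xi)(0)$ is constant on $\mathcal G$.

We finish with a first-moment argument, as in [4]. Put $D=\emptyset$ on $\mathcal G$, and $D=B_{(d+1)r^*}$ otherwise. Then $F(\eta,\xi)(0)$ depends only on $\eta|_D$. By (11) and Cauchy–Schwarz, for large $t$,
$$\theta:=\mathbb E|D|\le t^C\,\mathbb P(\mathcal G^c)^{1/2}<1.$$
Follow these dependence sets back through $k$ independent layers. The resulting set has expected size at most $\theta^k$, and $F_k(\cdot)(0)$ is constant when it is empty. ∎

**Proof of Theorem B.** Lemma 2 gives $a(k\tau)\le\mathbb P(0\in D_k)$, so (a) implies (b). Lemma 4 with $L=\infty$ shows that (b) and (c) are equivalent.

By (2) and (4), for integers $t\ge1$,
$$m(t,n)\le|B_n|e^{-t}+|B_{n+vt}|a(t),\qquad\|\mu^AP_s-\mu\|\le|A|\,a(s).$$
So (b) implies exponential ergodicity and (d). Propositions 7 and 10 give (d) ⇒ (F) ⇒ (a). The remaining assertions follow from Lemmas 2 and 5. ∎

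## 6. Proof of Theorem A

By Theorem B, it remains to verify (R). By stationarity of $\mu$, it suffices to prove its inequality with $P_s$ replaced by $P_u$ for some $u\le s$.

Recall that $\mu$ is a *Markov field* of range $\rho'$ if, for every finite $A$, the conditional law $q_A(\cdot\mid\sigma)$ of the spins in $A$ given the others depends only on $\sigma|_{A^{+\rho'}\setminus A}$.

### Reversible systems

Consider a pattern on $A$, and the pattern obtained from it by resetting one site. By detailed balance, the conditional probability of the first equals that of the second times a ratio of two jump rates. The denominator is positive, and both rates are determined within distance $2\rho$.

Resetting sites one at a time expresses every conditional probability as that of the all-$\diamond$ pattern times a function of the spins in $A^{+2\rho}$. Normalizing shows that $\mu$ is a Markov field. So case 1 reduces to case 2.

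### Markov stationary measures

Let $\mathcal L$ be the generator. If $E$ is a $\mu$-null cylinder event, then $0=\mu(\mathcal L1_E)$ is a sum of nonnegative terms. Hence:

> (∗) $\mu$-almost surely, no jump of positive rate leads into a $\mu$-null cylinder event.

**Lemma 11.** *If a translation-invariant Markov field $\mu$ is stationary, there is a finite-range system $P_t^*$ such that $(f\mu)P_t=(P^*_tf)\mu$ for all local $f$.*

*Proof.* Let $\mathcal L_x$ be the part of the generator acting on $A=B_\rho(x)$. Let $\mathcal L^*_x$ replace $p'$ by $p$ on $A$ at rate
$$c(p,p')\,q_A(p\mid\sigma)/q_A(p'\mid\sigma),$$
taken to be zero if the denominator vanishes. These rates are bounded and have finite range.

By (∗), under $\mu$ the flow of $\mathcal L^*_x$ along each jump equals the flow of $\mathcal L_x$ along the opposite jump. Thus, for local $f,g$,
$$\mu(f\mathcal L_xg)-\mu(g\mathcal L_x^*f)=\mu(\mathcal L_x(fg)).$$
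Summing over $x$ gives $\mu(f\mathcal Lg)=\mu(g\mathcal L^*f)$. Local functions form a core for both generators [9, Chapter I], so the semigroups are adjoint. ∎

Applying (∗) to resets gives $q_{\{x\}}(\diamond\mid\sigma)>0$ almost surely. This function takes finitely many values, so $\mu^{\{x\}}\le C\mu$. Iterating gives $\mu^A\le C^{|A|}\mu$. For $A\subset B_r$, the density
$$f=\frac{d\mu^A}{d\mu}=\frac{1\{\sigma|_A\equiv\diamond\}}{q_A(\diamond\mid\sigma)}$$
therefore depends only on $B_{r+\rho'}$ and is at most $e^{Cr^d}$.

Take $n=r^{d+1}$ and $u=t_n$. By (2) for $P^*$, with $R=\lfloor n/2\rfloor$, the function $P_u^*f$ is uniformly within $e^{Cr^d-\gamma n}$ of its conditional expectation given $\sigma|_{B_n}$. Hence
$$\|\mu^AP_u-\mu\|\le\|\mu^AP_u-\mu\|_{B_n}+e^{Cr^d-\gamma n}\le m(t_n,n)+e^{Cr^d-\gamma n}.$$
This decays faster than any power of $r$, and $u$ is polylogarithmic in $r$. So (R) holds.

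### One dimension

As in [2], we use positive rates to control a short boundary. Let $A\subset B_r$, and put
$$u=t_r,\qquad R=vu,\qquad\Lambda=B_{r+R},\qquad\Gamma=B_{r+2R}\setminus B_r.$$
Then $|\Gamma|=4R$.

If all sites of $\Lambda$ are $R$-calm, then $\Phi_u(\sigma,\omega)$ equals $\Phi_u(\sigma,\omega_\Lambda)$ on $B_r$, and equals $\Phi_u(\sigma^\Lambda,\omega_{\Lambda^c})$ off $B_{r+2R}$. For fixed $\sigma$, these two pieces are independent. Replacing $\sigma$ by $\sigma^A$ leaves the second unchanged, and changes the law of the first by at most $m(u,r)+2|\Lambda|e^{-u}$. So $\|\mu^AP_u-\mu\|_{\Gamma^c}$ decays faster than any power of $r$.

Given an event $E$, let $\hat E\supset E$ consist of the configurations that can be brought into $E$ by a change on $\Gamma$. It depends only on $\Gamma^c$, so $\mu^AP_u(E)\le\mu(\hat E)+O(r^{-4})$.

To bound $\mu(\hat E)$, use a graphical construction with resets to every symbol, each at rate $\kappa$. Run the stationary process for time $h=e^{-u}$. Let $X$ be the state obtained when all points in $\Gamma^{+\rho}$ are deleted. Its law is within $M|\Gamma^{+\rho}|h$ of $\mu$.

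Independently of $X$, the deleted points are exactly the resets writing a prescribed pattern on $\Gamma$ with probability at least $\frac12(\kappa h)^{|\Gamma|}$. In that case the true state is $X$ with this pattern on $\Gamma$. Summing over patterns gives
$$\mu(\hat E)\le M|\Gamma^{+\rho}|h+2\big(|S|/(\kappa h)\big)^{|\Gamma|}\mu(E).$$
The first term is $O(r^{-4})$, and the coefficient of $\mu(E)$ is $e^{O(u^2)}$. So (R) holds, and Theorem A is proved. ∎

## 7. Proof of Theorem C

Let $P_t$ be the heat-bath semigroup, of range $\rho$. Write $H(\cdot|\cdot)$ for relative entropy, with a subscript for marginals. For a probability density $f$, put $\operatorname{Ent}f=H(f\mu|\mu)$.

The function $\chi(a,b)=a\log(a/b)-a+b$ is nonnegative and jointly convex. For finite $A$, let $\operatorname{Ent}_Af$ be the minimum of $\mu(\chi(f,g))$ over all $g\ge0$ that do not depend on $\sigma|_A$. It is attained at $g=\mu(f\mid\sigma|_{A^c})$. Set
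$$\mathcal T(f)=\sum_x\operatorname{Ent}_{\{x\}}f.$$

**Lemma 12.** *There is $K$ such that, for large $n$, every density $f$ depending only on $B_n$ satisfies*
$$\operatorname{Ent}f\le(\log n)^K\,\mathcal T(f)+1/n.$$

*Proof.* **Step 1: an upper bound on the entropy lost.** We show that
$$\operatorname{Ent}f-\operatorname{Ent}P_tf\le e^{C(t+1)}\mathcal T(f).\tag{12}$$
Use the construction in which each point resamples one spin from its conditional law, and run it for a short time $h$. Among $x$ and the sites updated, join those within distance $\rho$, and let $\mathcal K(x)$ be the component of $x$. Let $g_x=\mu(f\mid\sigma|_{\mathcal K(x)^c})$.

The variable $g_x(\Phi_h(\sigma,\omega))$ depends on neither $\omega_{\{x\}}$ nor $\sigma(x)$. Given the update times, $\Phi_h(\sigma,\omega)$ has law $\mu$ when $\sigma$ does. Tensorization of entropy over the independent $\omega_{\{x\}}$, and convexity of $\chi$, give respectively
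$$\operatorname{Ent}f-\operatorname{Ent}P_hf\le\sum_x\mathbb E\operatorname{Ent}_{\mathcal K(x)}f,\qquad\mathcal T(P_hf)\le\sum_x\mathbb E\operatorname{Ent}_{\mathcal K(x)}f.$$

The conditional law on $A$ has density between $C^{-|A|}$ and $C^{|A|}$ with respect to the uniform law. Comparing with that product measure gives $\operatorname{Ent}_Af\le C^{|A|}\sum_{y\in A}\operatorname{Ent}_{\{y\}}f$. Both sums above are thus at most
$$\mathbb E\big[|\mathcal K(0)|C^{|\mathcal K(0)|}\big]\,\mathcal T(f).$$
For small $h$, this expectation is finite by counting connected sets. These bounds hold for all bounded densities, so iteration proves (12).

**Step 2: half the entropy is lost in time $O(\log\log n)$.** By Theorem A, Lemma 2 applies to the heat-bath dynamics. Let $\nu=f\mu$. Choose $j$ uniformly in $\{n,\dots,2n-1\}$ and put
$$D=(D_k\cap B_j)\cup(B_{j+\rho}\setminus B_j)\subset B_{3n}.$$
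Then $\mathbb P(x\in D)\le\delta:=Ce^{-\gamma k}+\rho/n$. Reversibility, convexity, data processing and the Markov property give
$$\operatorname{Ent}P_{k\tau}f\le\mathbb E\,H(\nu|\mu)_{D_k\cup B_j^c}=\mathbb E\,H(\nu|\mu)_D.\tag{13}$$

Write $\sigma\sim\mu$ as a finitary factor of an i.i.d. field with law $\pi$. Put $\hat\nu=f(\sigma)\pi$, so that $H(\hat\nu|\pi)=\operatorname{Ent}f$. Let $\ell=\lceil\log^2n\rceil$. Call $x$ *bad* if its coding radius exceeds $\ell$, and set $p_x=\hat\nu(x\text{ is bad})$.

Split $B_{3n}$ into $|B_\ell|$ classes, in each of which badness is independent under $\pi$. Apply the inequality $\hat\nu(X)\le H(\hat\nu|\pi)+\log\pi(e^X)$ to the number $X$ of bad sites in each class. This gives
$$\sum_{x\in B_{3n}}p_x\le|B_\ell|\operatorname{Ent}f+Cn^de^{-\gamma\ell}.\tag{14}$$

Fix $D$. Sample the field from $\hat\nu$, and then resample it from $\pi$ outside $D^{+\ell}$. Let $Y$ and $\tilde Y$ be the patterns $\sigma|_D$ before and after resampling. They differ only at bad sites. By data processing, the law of $\tilde Y$ has relative entropy at most $H(\hat\nu|\pi)_{D^{+\ell}}$ with respect to $\mu|_D$.

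The Shannon entropies of $Y$ and $\tilde Y$ differ by at most $\sum_{x\in D}(h_2(p_x)+p_x\log|S|)$, where $h_2$ is binary entropy. The logarithm of the $\mu$-probability of a pattern changes by at most $C$ when one spin changes. Also $h_2(p)\le Cp\log n+2n^{-d-2}$. Therefore
$$H(\nu|\mu)_D\le H(\hat\nu|\pi)_{D^{+\ell}}+C\log n\sum_{x\in D}p_x+O(n^{-2}).$$

Now average over $D$. Since $\pi$ is a product measure, Shearer's inequality bounds the mean of the first term by $\delta|B_\ell|\operatorname{Ent}f$. With (13) and (14),
$$\operatorname{Ent}P_{k\tau}f\le C\delta\,\ell^d\log n\,\operatorname{Ent}f+O(n^{-2}).$$
Some $k=O(\log\log n)$ makes the coefficient at most $1/2$. Combining this with (12) proves the lemma. ∎

We finish by the usual passage from an entropy inequality to uniform convergence [16]. Let $\tilde P_t$ be a positive-rate system preserving $\mu$. Its reversal $\tilde P_t^*$ from Lemma 11 also has positive rates. Fix $\eta$, let $E=\{\sigma=\eta\text{ on }B_{2n}\}$, and put
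$$f_0=\frac1n+\Big(1-\frac1n\Big)\frac{1_E}{\mu(E)},\qquad f_t=\tilde P^*_tf_0.$$
Then $1/n\le f_t\le e^{Cn^d}$.

By stationarity, $-\frac d{dt}\operatorname{Ent}f_t$ is the $\mu$-mean of the sum of $\chi(f_t(\sigma'),f_t(\sigma))$ over the jumps $\sigma\to\sigma'$ of $\tilde P^*$, weighted by their rates. Keeping only single-site jumps gives
$$\frac d{dt}\operatorname{Ent}f_t\le-\gamma\,\mathcal T(f_t).$$

Let $N=n^{d+1}$ and $t\le n$. By (2), $f_t$ is uniformly within $e^{-\gamma N}$ of $\bar f_t=\mu(f_t\mid\sigma|_{B_N})$. The function $z\log z$ is $Cn^d$-Lipschitz on $[1/n,e^{Cn^d}]$. So, after decreasing $\gamma$,
$$\operatorname{Ent}f_t\le\operatorname{Ent}\bar f_t+e^{-\gamma N},\qquad\mathcal T(\bar f_t)\le\mathcal T(f_t)+e^{-\gamma N}.$$
Lemma 12 now gives
$$\frac d{dt}\operatorname{Ent}f_t\le-\gamma(\log N)^{-K}\big(\operatorname{Ent}f_t-2/N\big).$$

Since $\operatorname{Ent}f_0\le Cn^d$, we obtain $\operatorname{Ent}f_t=o(1)$ at $t=\log^{K+2}n$. By Pinsker's inequality, $\|(f_0\mu)\tilde P_t-\mu\|=o(1)$. By (2), also $\|(f_0\mu)\tilde P_t-\delta_\eta\tilde P_t\|_{B_n}=o(1)$. Both bounds are uniform in $\eta$, so $\tilde P$ mixes rapidly. ∎

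## 8. Scope of the results

**Resets cannot be omitted from Theorem A.** On $\{0,1\}^{\mathbb Z}$, let each edge flip both its endpoints at rate one. This system is reversible. The parities of the edge flip counts are independent Bernoulli variables with parameter $(1-e^{-2t})/2$, which gives $m(t,n)\le(2n+1)e^{-2t}$.

The initial and final states determine these parities up to a global flip. Decoding with one initial spin changed flips the parities on a half-line, and the law of large numbers detects this. So $a(t)=1$ for all $t$, and by Lemma 2 there is no exponential CFTP.

**What remains open.** I have not proved that (R) is automatic when $d\ge2$ and the stationary measure is not Markov. By Theorem B, that is exactly what is needed to extend Theorem A to all exponentially ergodic positive-rate systems.
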